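\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\what}{\widehat{w}}
\newcommand{\that}{\hat{\theta}}
\newcommand{\xnew}{x_{\mathrm{new}}}
\newcommand{\Enew}{\E_{\xnew}}
\newcommand{\fang}{\hat{f}_{\mathrm{ang}}}
\newcommand{\nho}{n_{\mathrm{ho}}}

\title{A Short Proof of Calibration in High-Dimensional Binary Classification: One Rotation and One Sample Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

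\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Sur that the angular predictor for a linear classifier with Gaussian features is asymptotically calibrated. The predictor is exactly calibrated for a rotated copy of the true logit, and the rotation angle equals the error in the estimated angle. For any consistent angle estimator, this gives calibration in mean square for every continuous link. It also gives calibration at all levels simultaneously for monotone links, provided the cosine of the angle is estimated with vanishing relative error. Some such qualification is needed: the original level-by-level statement has counterexamples, and for strictly increasing links our condition is necessary and sufficient. A sample mean on the holdout set that the method already uses satisfies the condition for any fitted weight, so no high-dimensional theory of M-estimation is required. Bregman optimality and the convergence of Platt scaling follow in a few more lines.
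\end{abstract}

\section{Introduction}

A probability forecast is calibrated if the events to which it assigns probability $p$ occur with frequency $p$. Decisions based on predicted risks rely on this property, and trained classifiers often lack it. The usual remedy is to post-process the fitted score, for example by Platt scaling \cite{platt}, isotonic regression \cite{zadrozny} or temperature scaling \cite{guo}.

The problem persists in well-specified linear models when the dimension $d$ is comparable to the sample size $n$. In this regime logistic regression is biased \cite{sur}. Bai, Mei, Wang and Xiong \cite{bai} show that it is overconfident, starting from a Gaussian conditioning formula for the calibration error in terms of the angle between the fitted and true weights. Clart\'e, Loureiro, Krzakala and Zdeborov\'a \cite{clarte} treat the effect of regularization. Li and Sur \cite{lisur}, whose work is the subject of this paper, turn the conditioning formula into a method by plugging in an estimate of the angle. Their main theorem says that the resulting \emph{angular predictor} is asymptotically calibrated. They also show that it is Bregman-optimal and, for probit links, that it is the limit of Platt scaling. More recently, Sterzinger \cite{sterzinger} obtained the calibrated and Bregman-optimal oracle map for a penalized logistic regression with intercept.

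The argument in \cite{lisur} has two demanding steps. The angle is estimated by combining Bellec's theory of observable adjustments \cite{bellec} with a separate test for a sign. The passage from the true to the estimated angle is then made through joint and marginal densities of the predictions. That passage infers convergence of densities from convergence in probability, which is not valid in general. We remove both steps. Our contributions are the following: (i) we prove the calibration theorem for every consistent angle estimator from a single identity, and show where its original wording must be qualified; (ii) we observe that the sum used in \cite{lisur} to test the sign already estimates the whole angle, so that consistency reduces to a variance bound; (iii) we give direct proofs of the two companion theorems, with a rate for Platt scaling. No result of \cite{lisur} or \cite{bellec} is used in our proofs.

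The idea is to place the true logit and the logit implicit in the angular predictor on one probability space, where they differ by a planar rotation. The ingredients are classical. Rotated Gaussian pairs underlie the Ornstein--Uhlenbeck semigroup and the notion of rotation sensitivity \cite[Chapter 11]{odonnell}, and this semigroup has been used at the angle between two weight vectors to learn generalized linear models \cite{zarifis}. The moment identity behind our estimator goes back to Brillinger \cite{brillinger}. Empirical moments of this kind are used to evaluate candidate directions in single-index models \cite{dudeja,damian}.

\section{Setting}\label{sec:setting}

The data are independent pairs with
\[
x_i\sim N(0,\Sigma),\qquad y_i\mid x_i\sim\operatorname{Bern}\big(\sigma(w_\star^\top x_i)\big),\qquad i=1,\dots,n.
\]
The covariance $\Sigma\in\R^{d\times d}$ and the continuous link $\sigma:\R\to[0,1]$ are known. We write $\langle u,v\rangle_\Sigma=u^\top\Sigma v$ and normalize $\|w_\star\|_\Sigma=1$. The fitted weight $\what$ is any estimator with $\|\what\|_\Sigma>0$. Limits are taken along any sequence of problems with the same link. This includes the regularized M-estimators and the proportional regime of \cite{lisur}.

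Let $\xnew\sim N(0,\Sigma)$ be a test point, and let $\Enew$ denote expectation with all observed data frozen. The normalized score is $S=\what^\top\xnew/\|\what\|_\Sigma$. Throughout, $Z$ is a standard normal variable independent of $S$ and of the data. As in \cite{bai,lisur}, a predictor $\hat f=F(S)$ has calibration error
\[
\Delta^{\mathrm{cal}}_p(\hat f)=p-\Enew\big[\sigma(w_\star^\top\xnew)\mid\hat f=p\big]
\]
at each level $p$ in the range of $F$.

The conditioning event is usually null, so a statement about one level needs a convention. We set
\begin{equation}\label{eq:version}
\Enew\big[\sigma(w_\star^\top\xnew)\mid\hat f=p\big]=\int\Enew\big[\sigma(w_\star^\top\xnew)\mid S=s\big]\,\nu_p(ds).
\end{equation}
Here the integrand is given by the usual Gaussian formula, and $\nu_p$ is a regular conditional law of $S$ given $F(S)=p$, chosen to be carried by $\{F=p\}$ at every level. There is only one choice when the level set is a point or has positive probability. Our results hold for every choice.

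\section{Angular calibration as a rotation}

Define the angle $\theta_*\in[0,\pi]$ by $\cos\theta_*=\langle w_\star,\what\rangle_\Sigma/\|\what\|_\Sigma$.

\begin{definition}[Angular predictor, \cite{lisur}]
For $\theta\in[0,\pi]$ let $f_\theta(s)=\E_Z\,\sigma(s\cos\theta+Z\sin\theta)$. Given an estimator $\that\in[0,\pi]$, the angular predictor is $\fang=f_{\that}(S)$. We call $\that$ \emph{consistent} if $\that-\theta_*\to0$ in probability.
\end{definition}

The variables $T_\theta=S\cos\theta+Z\sin\theta$ are all standard normal, and we may choose $Z$ so that $T_{\theta_*}$ is the true logit. The predictor is the conditional mean of $\sigma(T_{\that})$ given $S$. In words:
\begin{center}
\emph{The angular predictor is exactly calibrated for the true logit rotated by $\that-\theta_*$.}
\end{center}
It remains to measure the effect of a small rotation. For this we use
\[
\omega(\delta)=\E\big[(\sigma(T_\delta)-\sigma(T_0))^2\big],\qquad
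\lambda=\frac{\cos\theta_*}{\cos\that},
\]
with $\lambda=1$ when $\cos\that=0$. The function $\omega$ depends only on the link, and $\omega(\delta)\le L^2\delta^2$ if the link is $L$-Lipschitz. We abbreviate $\Delta_p=\Delta_p^{\mathrm{cal}}(\fang)$. The following is our form of \cite[Theorem 3.2]{lisur}. Its proof is in Appendix~\ref{app:main}.

\begin{theorem}[Calibration]\label{thm:main}
Let $\sigma$ be continuous and let $\that$ be consistent.
\begin{enumerate}
\item[(i)] At the issued level $\hat p=\fang$,
\[
\Enew\big[\Delta_{\hat p}^2\big]\le\Enew\big[(f_{\that}(S)-f_{\theta_*}(S))^2\big]\le\omega(\that-\theta_*)\to0\quad\text{in probability.}
\]
\item[(ii)] If $\sigma$ has limits at $\pm\infty$ and $\lambda\to1$ in probability, then
\[
\sup_{p}|\Delta_p|\to0\quad\text{in probability,}
\]
where the supremum runs over the whole range of $f_{\that}$.
\end{enumerate}
\end{theorem}

Part (ii) covers every monotone link, and in particular the links for which \cite[Section 6]{lisur} constructs a consistent estimator. When $\cos\that\ne0$, the range of $f_{\that}$ contains every $p$ strictly between $\sigma(-\infty)$ and $\sigma(+\infty)$. The condition $\lambda\to1$ follows from consistency whenever $|\cos\theta_*|$ stays away from zero. For the estimator of Section~\ref{sec:angle} it holds with no condition on $\theta_*$.

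Theorem 3.2 of \cite{lisur} asserts $\Delta_p\to0$ for every $p$ in the range of $\sigma$, assuming only continuity and consistency. In that generality the assertion is false. For instance, $\theta_*=\pi/2$ and $\that=\pi/2-1/n$ give $\Delta_p=p-\E\sigma(Z)$ at every level. The next proposition shows that neither hypothesis of part (ii) can be dropped. It is proved in Appendix~\ref{app:sharp} and is not used elsewhere.

\begin{proposition}[Sharpness]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\sigma$ be continuous and strictly increasing. There is a level $p$ in its range such that, for every consistent $\that$ with $\cos\that\ne0$, the convergence $\Delta_p\to0$ in probability forces $\lambda\to1$ in probability.
\item[(b)] There are a Lipschitz link, a level $p>1/2$ in its range, and deterministic angles $\that,\theta_*\to\pi/6$ such that $p$ is in the range of $f_{\that}$ and $\Delta_p\to p$.
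\end{enumerate}
\end{proposition}

Thus, for strictly increasing links, Theorem~\ref{thm:main}(ii) recovers the conclusion of \cite{lisur} in every case where it is true, and makes it uniform in $p$.

\section{Consequence I: Bregman optimality}

For a measurable $F:\R\to[0,1]$, consider the probability vectors
\[
q_\star=\begin{pmatrix}\sigma(w_\star^\top\xnew)\\1-\sigma(w_\star^\top\xnew)\end{pmatrix},\qquad
\hat q_F=\begin{pmatrix}F(\what^\top\xnew)\\1-F(\what^\top\xnew)\end{pmatrix},\qquad
\hat q_{\mathrm{ang}}=\begin{pmatrix}\fang\\1-\fang\end{pmatrix}.
\]

\begin{definition}[Bregman loss]
A strictly convex differentiable $\phi:\R^2\to\R$ generates the loss $D_\phi(q,q')=\phi(q)-\phi(q')-\langle q-q',\nabla\phi(q')\rangle$.
\end{definition}

The next theorem is \cite[Theorem 4.2]{lisur}, with an explicit bound. We prove it in Appendix~\ref{app:bregman}.

\begin{theorem}[Optimality]\label{thm:bregman}
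For every such $\phi$, the risk $\Enew D_\phi(q_\star,\hat q_F)$ is minimized by $F_\star(u)=f_{\theta_*}(u/\|\what\|_\Sigma)$, uniquely up to null sets. Moreover,
\[
\Enew\|\hat q_{\mathrm{ang}}-\hat q_{F_\star}\|_2^2\le2\,\omega(\that-\theta_*).
\]
In particular, $\|\hat q_{\mathrm{ang}}-\hat q_{F_\star}\|_2^2\to0$ in probability when $\that$ is consistent.
\end{theorem}

\section{Consequence II: Platt scaling converges to the angular predictor}

Let $(x_i^{\mathrm{ho}},y_i^{\mathrm{ho}})_{i\le\nho}$ be a holdout sample from the same model, independent of $\what$. Platt scaling over a compact set $\mathcal H\subset\R^2$ chooses $(\hat A,\hat B)\in\mathcal H$ to minimize
\[
L(A,B)=\frac1{\nho}\sum_{i=1}^{\nho}\ell_{y_i^{\mathrm{ho}}}\big(A\,\what^\top x_i^{\mathrm{ho}}+B\big),\qquad
\ell_y(t)=-y\log\sigma(t)-(1-y)\log(1-\sigma(t)).
\]
In this section the training data are fixed and $\nho\to\infty$. The following result, proved in Appendix~\ref{app:platt}, is \cite[Theorem 5.1]{lisur} with a rate.

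\begin{theorem}[Platt scaling]\label{thm:platt}
Let $\sigma(t)=\Phi(at+b)$ with $a\ne0$, where $\Phi$ is the standard normal distribution function. Set
\[
\gamma=\sqrt{1+a^2\sin^2\theta_*},\qquad A_*=\frac{\cos\theta_*}{\gamma\|\what\|_\Sigma},\qquad B_*=\frac ba\Big(\frac1\gamma-1\Big).
\]
Then $F_\star(u)=\sigma(A_*u+B_*)$. If $(A_*,B_*)\in\mathcal H$, then $(\hat A,\hat B)-(A_*,B_*)=O_{\Pp}(\nho^{-1/2})$. Consequently $\sigma(\hat Au+\hat B)\to F_\star(u)$ in probability, uniformly on bounded sets, and uniformly on $\R$ if $\cos\theta_*\ne0$.
\end{theorem}

The proviso $\cos\theta_*\ne0$ is not stated in \cite{lisur}, but it is needed. When $\cos\theta_*=0$, the function $F_\star$ is constant, while any Platt curve with $\hat A\ne0$ sweeps out all of $(0,1)$.

\section{Angle estimation by a sample mean}\label{sec:angle}

Theorems~\ref{thm:main} and~\ref{thm:bregman} accept any consistent estimator, including that of \cite{lisur}. To be self-contained, we now construct one. Li and Sur reserve $\nho=\alpha n$ observations and keep only the sign of $\sum_i\what^\top x_i^{\mathrm{ho}}\,y_i^{\mathrm{ho}}$. We keep its magnitude as well.

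Let $\mu=\E[Z\sigma(Z)]$. Writing $\mu=\E[Z(\sigma(Z)-\sigma(0))]$ shows that $\mu\ne0$ for every nonconstant monotone link. Define
\begin{equation}\label{eq:est}
\tilde\rho=\frac1{\mu\,\nho}\sum_{i=1}^{\nho}\frac{\what^\top x_i^{\mathrm{ho}}}{\|\what\|_\Sigma}\,y_i^{\mathrm{ho}},\qquad
\cos\that=\begin{cases}\max\{-1,\min\{1,\tilde\rho\}\}&\text{if }|\tilde\rho|\ge\nho^{-1/4},\\[2pt]0&\text{otherwise.}\end{cases}
\end{equation}
The threshold returns the constant predictor $\E\sigma(Z)$ when the holdout set shows no alignment between $\what$ and $w_\star$. The proof of the next proposition is in Appendix~\ref{app:angle}.

\begin{proposition}\label{prop:angle}
If $\mu\ne0$, then $\E(\tilde\rho-\cos\theta_*)^2\le1/(\mu^2\nho)$ for all $n$, $d$ and $\what$. As $\nho\to\infty$, the estimator \eqref{eq:est} is consistent and $\lambda\to1$ in probability.
\end{proposition}

Together with Theorems~\ref{thm:main} and~\ref{thm:bregman}, this gives a guarantee with no assumption on the fitted weight or on the dimension.

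\begin{corollary}
Let $\sigma$ be continuous, monotone and nonconstant, and let $\that$ be given by \eqref{eq:est} with $\nho\to\infty$. Then $\sup_p|\Delta_p|\to0$ and $\|\hat q_{\mathrm{ang}}-\hat q_{F_\star}\|_2\to0$ in probability.
\end{corollary}

\section{Extensions and future directions}

We have replaced the estimator of \cite{lisur} and have not reproved its consistency. Both estimators use the same data when $\nho=\alpha n$. Theirs needs the holdout set only for a sign, so it may be preferable when that set is small. An equally short analysis of an estimator that uses no holdout data would be of interest.

Our proofs use the Gaussian assumption only through the joint law of the fitted and true logits at a fresh point. For other designs, a natural next step is to determine how closely this pair must approximate a Gaussian one for calibration to persist at each level.

\appendix

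\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Freeze the data. The variables $S$ and $w_\star^\top\xnew$ are jointly standard normal with correlation $\cos\theta_*$. Hence $w_\star^\top\xnew=T_{\theta_*}$ for a standard normal $Z$ independent of $S$ (an auxiliary one if $\sin\theta_*=0$). We have $f_\theta(s)=\E[\sigma(T_\theta)\mid S=s]$, and $f_{\that}=p$ holds $\nu_p$-almost everywhere. So \eqref{eq:version} gives
\begin{equation}\label{eq:key}
\Delta_p=\int(f_{\that}-f_{\theta_*})\,d\nu_p .
\end{equation}

(i) By \eqref{eq:key}, $\Delta_{\hat p}$ is a conditional expectation of $f_{\that}(S)-f_{\theta_*}(S)$, which is in turn a conditional expectation of $\sigma(T_{\that})-\sigma(T_{\theta_*})$. Jensen's inequality gives both bounds, because $(T_{\that},T_{\theta_*})$ has the same law as $(T_{\that-\theta_*},T_0)$. Bounded convergence gives $\omega(\delta)\to0$ as $\delta\to0$.

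(ii) The map $(r,c,t)\mapsto\sigma(rt+c)$ is continuous on the compact set $[\frac12,2]\times[-1,1]\times[-\infty,\infty]$, hence uniformly continuous. Therefore
\begin{equation}\label{eq:eta}
\eta(r,c):=\sup_{t\in\R}|\sigma(rt+c)-\sigma(t)|\to0\qquad\text{as }(r,c)\to(1,0).
\end{equation}
If $\cos\that=0$, the predictor is the constant $\E\sigma(Z)=\E\sigma(T_{\theta_*})$, and its error is zero. Otherwise $T_{\theta_*}=\lambda T_{\that}+\kappa Z$ with $\kappa=\sin\theta_*-\lambda\sin\that$, so \eqref{eq:key} yields
\[
\sup_p|\Delta_p|\le\sup_s|f_{\that}(s)-f_{\theta_*}(s)|\le\E_Z\,\eta(\lambda,\kappa Z).
\]
By hypothesis $(\lambda,\kappa)\to(1,0)$ in probability. The right side therefore tends to zero in probability, by \eqref{eq:eta} and bounded convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:bregman}}\label{app:bregman}

\begin{proof}
The first claim follows from the usual three-point argument \cite{banerjee}. Put $\bar q=\hat q_{F_\star}$, so that $\bar q=\Enew[q_\star\mid S]$ by Appendix~\ref{app:main}. Expanding the definition of $D_\phi$,
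\[
D_\phi(q_\star,\hat q_F)=D_\phi(q_\star,\bar q)+D_\phi(\bar q,\hat q_F)+\big\langle q_\star-\bar q,\ \nabla\phi(\bar q)-\nabla\phi(\hat q_F)\big\rangle .
\]
All terms are bounded, since $\phi$ and $\nabla\phi$ are bounded on the simplex. The last term has conditional mean zero given $S$. The middle term is nonnegative and vanishes only when $\hat q_F=\bar q$. So $F_\star$ is the unique minimizer. Finally, $\|\hat q_{\mathrm{ang}}-\bar q\|_2^2=2(f_{\that}(S)-f_{\theta_*}(S))^2$, and Theorem~\ref{thm:main}(i) applies; its inequalities do not use consistency.
\end{proof}

\section{Proof of Theorem~\ref{thm:platt}}\label{app:platt}

\begin{proof}
For an independent standard normal $Z'$ we have $\E\Phi(r+cZ)=\Pp(Z'-cZ\le r)=\Phi(r/\sqrt{1+c^2})$. Substituting this into $f_{\theta_*}$ gives $F_\star(u)=\sigma(A_*u+B_*)$, as in \cite{lisur}.

Write $\beta_*=(A_*,B_*)$, $u_i=\what^\top x_i^{\mathrm{ho}}$ and $v_i=(u_i,1)^\top$. Then $\E[y_i^{\mathrm{ho}}\mid u_i]=\sigma(\beta_*^\top v_i)$, so the Platt model is well specified and the classical likelihood argument applies. Indeed,
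\[
\ell_y'(t)=(\sigma(t)-y)\,\frac{\sigma'(t)}{\sigma(t)(1-\sigma(t))},
\]
and the fraction is $O(1+|t|)$ by the Mills ratio bound. Hence $\nabla L(\beta_*)$ is an average of i.i.d.\ centered square-integrable vectors, and is $O_{\Pp}(\nho^{-1/2})$.

Next, $(-\log\Phi)''(t)=\Phi'(t)\Phi(t)^{-2}\int_{-\infty}^t\Phi>0$ and $1-\Phi(t)=\Phi(-t)$. So $\ell_0''$ and $\ell_1''$ are positive and continuous. On the compact convex hull of $\mathcal H$ we get, for some $c_1>0$,
\[
\nabla^2L\succeq\frac{c_1}{\nho}\sum_{i:\,|u_i|\le1}v_iv_i^\top .
\]
The right side converges to a positive definite matrix by the law of large numbers. Let $\xi=(\hat A,\hat B)-\beta_*$. By Taylor's formula there is $c_2>0$ such that, with probability tending to one,
\[
0\ge L(\hat A,\hat B)-L(\beta_*)\ge-\|\nabla L(\beta_*)\|\,\|\xi\|+c_2\|\xi\|^2 .
\]
Thus $\|\xi\|=O_{\Pp}(\nho^{-1/2})$. Uniform convergence on bounded sets follows because $\sigma$ is Lipschitz. If $A_*\ne0$, the supremum distance over $\R$ equals $\eta(\hat A/A_*,\ \hat B-B_*\hat A/A_*)$, which tends to zero by \eqref{eq:eta}.
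\end{proof}

\section{Proof of Proposition~\ref{prop:angle}}\label{app:angle}

\begin{proof}
Condition on $\what$. Let $S$, $T$ and $y$ be the normalized score, true logit and label of one holdout point. Since $\E[S\mid T]=T\cos\theta_*$,
\[
\E[Sy]=\E[S\sigma(T)]=\mu\cos\theta_*,\qquad\E[(Sy)^2]\le1 .
\]
So $\tilde\rho$ is unbiased for $\cos\theta_*$, with variance at most $1/(\mu^2\nho)$. Put $e=|\tilde\rho-\cos\theta_*|=O_{\Pp}(\nho^{-1/2})$. Clipping does not increase the error, so $|\cos\that-\cos\theta_*|\le e+\nho^{-1/4}$. Consistency follows because $\arccos$ is uniformly continuous on $[-1,1]$. Finally, either $\cos\that=0$ and $\lambda=1$, or $|\cos\that|\ge\nho^{-1/4}$ and $|\lambda-1|\le\nho^{1/4}e$. Hence $\lambda\to1$ in probability.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Let $h(t,\tau)=\E\sigma(t+\tau Z)$, which is continuous on $\R\times[0,1]$. With $t=s\cos\that$ and $\cos\that\ne0$, we have $f_{\that}(s)=h(t,\sin\that)$ and $f_{\theta_*}(s)=h(\lambda t,\sin\theta_*)$.

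\begin{proof}[Proof of (a)]
Take $p=\E\sigma(1+|Z|)$, and choose $M$ with $\E\sigma(M-|Z|)>p$. Then $h(1,\tau)\le p<h(M,\tau)$ for all $\tau\in[0,1]$, and $h$ is strictly increasing in $t$. So $h(t,\sin\that)=p$ has a unique solution $t$, which lies in $[1,M]$. By \eqref{eq:key} and uniform continuity on $[1,M]\times[0,1]$,
\[
\Delta_p=h(t,\sin\theta_*)-h(\lambda t,\sin\theta_*)+o_{\Pp}(1).
\]
If $|\lambda-1|\ge\varepsilon$, then $|\lambda t-t|\ge\varepsilon$. The difference on the right is then at least, in absolute value, the minimum of $h(u+\varepsilon,\tau)-h(u,\tau)$ over $[1-\varepsilon,M]\times[0,1]$. This minimum is positive, so $\Delta_p\to0$ forces $\Pp(|\lambda-1|\ge\varepsilon)\to0$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\psi(t)=(1-|t|)_+$ and
\[
\sigma(t)=\sum_{k\ge2}(1-1/k)\,\psi(t-4^k),\qquad p=\E\psi(Z/2)\in(1/2,1).
\]
This link is Lipschitz and has range $[0,1)$. We call the points $4^k$, $k\ge2$, its centers. If $t$ is at distance at least $r>1$ from all centers, Chebyshev's inequality gives
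\begin{equation}\label{eq:far}
h(t,\tau)\le(r-1)^{-2}\qquad\text{for all }\tau\in[0,1].
\end{equation}

We first show that $h(t,1/2)<p$ for every $t$. Let $4^k$ be a center nearest to $t$. Its bump contributes at most $(1-1/k)p$, since a Gaussian convolution of $\psi$ is largest at the origin. The other bumps are supported at distance at least $\frac38\,4^k-1\ge4^{k-1}$ from $t$. Together they contribute at most $16^{1-k}<p/k$.

Now take $\that=\arcsin(1/2-1/n)$ for $n\ge3$, and let $E_n=\{t:h(t,\sin\that)=p\}$. Since $\E\psi(Z\sin\that)>p$, we have $h(4^k,\sin\that)>p$ for large $k$. Also $h(t,\sin\that)\to0$ as $t\to-\infty$, so $E_n$ is nonempty. By \eqref{eq:far}, each point of $E_n$ lies within $3$ of a center. Since $h(\cdot,\sin\that)\to h(\cdot,1/2)<p$ locally uniformly, $R_n:=\inf E_n\to\infty$.

For large $n$ define $\theta_*$ by $\cos\theta_*=(1+R_n^{-1/2})\cos\that$, so that $\theta_*\to\pi/6$. Any angle can be realized when $d\ge2$, even by an M-estimator: take zero loss and the penalty $\|w-v\|_2^2$ for a suitable $v$. If $t\in E_n$ and $|t-4^k|\le3$, then
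\[
\lambda t-4^k\ge\sqrt{R_n}-3,\qquad4^{k+1}-\lambda t\ge4(t-3)-2t\ge2R_n-12 .
\]
By \eqref{eq:far}, $h(\lambda t,\sin\theta_*)\to0$ uniformly over $t\in E_n$. Hence \eqref{eq:key} gives $\Delta_p\to p$ for every choice of $\nu_p$.
\end{proof}

\end{document}
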